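# How Much Stress Can Reduce Dissipation in Glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the largest factor $D$ by which tensile stress can dilute the mechanical loss of a clamped glass film of any shape. If the thickness is at least $d$, the stress is at most $\sigma$, and the supports fit in a circle of diameter $L$, then $D\le 1+3\sigma L^2/(\pi^2Ed^2)$, where $E$ is Young's modulus. This is one quarter of the "clampless" value that serves as the benchmark for soft clamping. The constant is optimal: we construct idealized normal modes that approach it. We also extend the known frequency limit from single beams to arbitrary shapes and tighten it, by a factor of four for fundamental modes. Finally, for Gaussian frozen-in stresses, we bound the effect of applied stress on the defects that cause the loss.

## I. Introduction

At a few kelvin, most glasses have an internal friction $\phi$ between $10^{-4}$ and $10^{-3}$, which is attributed to two level systems (TLS) [1]. Yet resonators made of highly stressed amorphous Si$_3$N$_4$ have a dissipation $Q^{-1}$ that is orders of magnitude smaller [2]. Wu and Yu [3] considered three explanations. Stress might raise the TLS barriers, or weaken the coupling of TLS to phonons. It might also store energy without loss and so dilute the dissipation [4], giving $Q=D/\phi$. They estimated that $D$ could reach 40,000 in the membrane of Ref. [2].

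Later experiments favor dilution [5–7]. In particular, Ftouni *et al.* [5] found that stress changes neither the damping nor the thermal conductivity of silicon nitride appreciably. Since then $D$ has been raised by reshaping the film to suppress bending at the supports, which is called soft clamping. Designs include phononic crystals [8,9], branching strings [10], tethered polygons [11], and computer-optimized patterns [12]. Ref. [13] gives a review.

How far can this go? For a single beam of density $\rho$ and variable width, vibrating at angular frequency $\omega$, Refs. [9,14] derived

$$D\le \frac{12\sigma^2}{E\rho d^2\omega^2}. \tag{1}$$

At a given size, designs are compared [11] with the fundamental mode of a string that does not bend at its supports,

$$D_{\rm clampless}=\frac{L^2}{\pi^2\ell^2},\qquad \ell^2=\frac{Ed^2}{12\sigma}. \tag{2}$$

To our knowledge, the best value that a clamped structure of arbitrary shape can reach has not been determined.

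In this paper we show that every out-of-plane mode of every clamped film under tension obeys

$$\boxed{\,D\le 1+\frac{L^2}{4\pi^2\ell^2}=1+\frac{\sigma}{\sigma_E},\qquad \sigma_E=\frac{\pi^2Ed^2}{3L^2}\,} \tag{3}$$

and that the constant cannot be improved. Here $\sigma_E$ is Euler's buckling stress for a clamped column of length $L$ and thickness $d$. No pattern of holes, tethers, or added masses can bring a strongly diluted mode above one quarter of Eq. (2).

The closest mathematical work concerns buckling, which involves the same two energies. Lone *et al.* [15] used a positive barrier function to bound the buckling load for arbitrary equilibrated compressive stresses. Their bound is exact for a hinged strip, the case that corresponds to Eq. (2). Payne [16] compared clamped buckling loads with membrane eigenvalues for uniform compression. Like Ref. [15], we combine equilibrium with a positive comparison function, a classical device. The new step couples the deflection to its slope, and this yields the exact constant for clamped supports.

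Section II defines the model. We prove Eq. (3) in Section III and show that it is optimal in Section IV. Section V strengthens Eq. (1), and Section VI compares our limit with Si$_3$N$_4$ resonators. Section VII treats the two TLS mechanisms, and Section VIII is a summary.

## II. Calculation of the Dissipation Dilution

We use linear thin plate theory. The film occupies a bounded connected region with a Lipschitz boundary, and it may have any number of holes. It is clamped along a part $\Gamma$ of its boundary and is free elsewhere. Its thickness is $h(\mathbf x)\ge d$, and its Poisson ratio satisfies $0\le\nu\le1/2$.

The static stress is tensile, with principal values $\sigma\ge\sigma_1(\mathbf x)\ge\sigma_2(\mathbf x)\ge0$. Let $N$ be $h$ times the stress tensor. Force balance in the interior and on the free edges is equivalent to

$$\int N:\nabla\mathbf U=0 \tag{4}$$

for every vector field $\mathbf U$ that vanishes on $\Gamma$. We assume nothing else about $N$.

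Let $w$ be the deflection, $\mathbf g=\nabla w$ its slope, and $H=\nabla\nabla w$ its curvature. The potential energy is $(T+B)/2$, with tension and bending parts

$$T=\int \mathbf g\cdot N\mathbf g,\qquad B=\int\frac{Eh^3}{12}\,e(H), \tag{5}$$

$$e(H)=\frac{H_{11}^2+H_{22}^2+2\nu H_{11}H_{22}}{1-\nu^2}+\frac{2H_{12}^2}{1+\nu}. \tag{6}$$

The form $e$ is invariant under rotations. Completing the square in $H_{22}$ shows that, for any orthonormal pair $\mathbf t,\mathbf n$,

$$e(H)\ge H_{tt}^2+H_{tn}^2. \tag{7}$$

At small amplitude only the bending is lossy [7,14]. Let $\phi$ be the smallest loss angle for bending anywhere in the stressed film. Then

$$Q\le D/\phi,\qquad D=1+T/B, \tag{8}$$

with equality if the loss angle is uniform and there are no other losses. Any effect of stress on the TLS is contained in $\phi$.

Clamped deflections are limits, in the Sobolev space $H^2$, of smooth functions that vanish near $\Gamma$. Since $T$ and $B$ are continuous in this space, it suffices to bound $T/B$ for such functions.

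We also consider networks of narrow strings, as in Refs. [10,11]. There the integrals run along the strings, the stress is parallel to the tangent $\mathbf t$, and $e=H_{tt}^2+2H_{tn}^2/(1+\nu)$. The fields $w$ and $\mathbf g$ are continuous at the junctions. Equations (4) and (7) still hold, so the derivations below apply to networks too.

## III. Limit Set by the Size of the Resonator

Let $r$ be the distance from the center of a circle of diameter $L$ that encloses $\Gamma$. We first note that there is no stress outside this circle. For $R>L/2$, take a smooth function $\chi(r)$ that vanishes for $r\le R$ and has $\chi',\chi''>0$ for $r>R$. With $\mathbf U=\nabla\chi$, Eq. (4) gives $\int N:\nabla\nabla\chi=0$. Since $N\ge0$ and $\nabla\nabla\chi$ is positive definite for $r>R$, the stress vanishes there.

Now fix $L'>L$ and choose the unit of length so that $L'=2\pi$. Define

$$\mathbf A=a\,\hat{\mathbf r},\qquad a=\tfrac12\tan(r/2). \tag{9}$$

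This field is smooth for $r<\pi$, and we may cut it off outside the stressed region. In radial and azimuthal axes,

$$\nabla\mathbf A={\rm diag}\left(a^2+\tfrac14,\;p\right),\qquad p=\frac ar\ge\tfrac14. \tag{10}$$

We insert into Eq. (4) the field

$$\mathbf U=(w^2+|\mathbf g|^2)\,\mathbf A+w\,\mathbf g. \tag{11}$$

It vanishes on $\Gamma$ because both the deflection and the slope do. The result is

$$T=-\int N:X,\qquad X=(w^2+|\mathbf g|^2)\nabla\mathbf A+2(w\mathbf g+H\mathbf g)\otimes\mathbf A+wH. \tag{12}$$

Every tensile stress is the sum of a uniaxial and an isotropic part,

$$N=h\left[(\sigma_1-\sigma_2)\,\mathbf t\otimes\mathbf t+\sigma_2 I\right], \tag{13}$$

and we treat these in turn.

### a. Uniaxial part

Let $b=\mathbf A\cdot\mathbf t$. By Eq. (10), $\mathbf t\cdot(\nabla\mathbf A)\mathbf t\ge b^2+\frac14$. Together with Eq. (7), this gives

$$\begin{aligned}
e+X_{tt}\ge{}& H_{tt}^2+H_{tn}^2+(b^2+\tfrac14)(w^2+g_t^2+g_n^2)\\
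&+2b\,(wg_t+H_{tt}g_t+H_{tn}g_n)+wH_{tt}\\
={}&\left(H_{tt}+bg_t+\tfrac12w\right)^2+\left(bw+\tfrac12g_t\right)^2+(H_{tn}+bg_n)^2+\tfrac14g_n^2\;\ge0.
\end{aligned} \tag{14}$$

### b. Isotropic part

Take axis 1 to be radial, and set $m_1=ag_1+w/2$ and $m_2=w/2$. Then

$${\rm tr}X=(a^2+\tfrac14+p)(w^2+|\mathbf g|^2)+2awg_1+2m_1H_{11}+2m_2H_{22}+2ag_2H_{12}. \tag{15}$$

The minimum over $H$ of $e(H)$ plus the last three terms is

$$-(m_1^2+m_2^2-2\nu m_1m_2)-\tfrac12(1+\nu)a^2g_2^2 .$$

Therefore

$$\begin{aligned}
e+{\rm tr}X\ge{}&(\tfrac14+p)g_1^2+(1+\nu)awg_1+(a^2+p-\tfrac14+\tfrac\nu2)w^2\\
&+\left[\tfrac14+p+\tfrac12(1-\nu)a^2\right]g_2^2 .
\end{aligned} \tag{16}$$

The right side is nonnegative provided that

$$(1+4p)\left(a^2+p-\tfrac14+\tfrac\nu2\right)\ge(1+\nu)^2a^2. \tag{17}$$

If $a\le1$, the left side of Eq. (17) is at least $2a^2+\nu\ge(2+\nu)a^2$, which suffices because $\nu+\nu^2\le1$. If $a>1$, then $p>1/\pi$, and the left side exceeds $(1+4/\pi)a^2>\frac94a^2\ge(1+\nu)^2a^2$. Thus $e+{\rm tr}X\ge0$.

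### c. The limit

By Eq. (13), the two inequalities give $-N:X\le h\sigma_1e(H)$ at every point. We integrate, restore the unit of length, and let $L'\to L$:

$$T\le\frac{L^2}{4\pi^2}\int h\,\sigma_1\,e(H)\le\frac{L^2}{4\pi^2\ell^2}\,B. \tag{18}$$

This proves Eq. (3). We never used the equation of motion, so the limit holds for every mode and every distribution of mass.

Equation (18) has two further consequences. First, a film with some compressive regions is covered whenever $N\le\tilde N$ for a tensile field $\tilde N$ that satisfies Eq. (4). One then takes $\sigma$ to be the peak stress of $\tilde N$. Second, reversing the sign of $N$ shows that no clamped plate with supports in the circle buckles under a purely compressive stress smaller than $\sigma_E$.

## IV. Normal Modes That Approach the Limit

Consider a uniform string with tension $F$ on $-\pi\le x\le\pi$, so that $L=2\pi$. Here $T=F\int w'^2$ and $B=F\ell^2\int w''^2$. Euler's buckling shape $W=1+\cos x$ gives equality in Eq. (18).

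However, $W$ is not a mode of the bare string. Holding the string in this shape takes a force density proportional to $\cos x$. Near the clamps this force is opposite to the displacement, whereas inertial forces point along the displacement. We avoid this difficulty by placing masses on levers.

Attach a rigid weightless arm to the string at $x$, parallel to the string. For a deflection $v$, the point of the arm at coordinate $y$ moves by

$$z[v]=v(x)+(y-x)\,v'(x). \tag{19}$$

Choose the unit of force so that $F(1+\ell^2)=2$. For every clamped $v$,

$$F\int(\ell^2W''v''+W'v')=2\int v\cos x=\int(v\cos x-v'\sin x). \tag{20}$$

So $W$ is held by a force $\cos x$ and a torque $-\sin x$ per unit length. For $x\ge0$ we supply these by the forces $f$ listed below, where $s=\pi-x$. For $x<0$ we use the mirror image.

| Position of arm | Point $y$ | Force $f$ | Displacement $z[W]$ |
|---|---|---|---|
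| $0\le x\le1$ | $x-\tan x$ | $\cos x$ | $(1+\cos x)/\cos x$ |
| $1<x<\pi$ | $0$ | $(\sin s-s\cos s)/\pi$ | $1-\cos s+x\sin s$ |
| $1<x<\pi$ | $\pi$ | $-(\sin x-x\cos x)/\pi$ | $-\sin s\,[s-\tan(s/2)]$ |

Each arm has $\sum f=\cos x$ and $\sum(y-x)f=-\sin x$, and no arm reaches past the ends of the string. In the first two rows $f$ and $z[W]$ are positive. In the third both are negative, since $\tan(s/2)<0.86\,s$ for $0<s\le\pi-1$. In the three rows, $|z[W]|$ is at least $2$, $cs$, and $cs^2$, respectively, for a constant $c>0$.

Now divide the string into cells of length $\delta$. Put one arm at the midpoint of each cell and apply the forces $f\delta$. Their virtual work is the midpoint sum for the last integral in Eq. (20). It differs from that integral by at most a constant times $\delta\|v''\|$, where $\|\cdot\|$ is the $L^2$ norm.

Let the forces oscillate at a frequency with $\omega^2\propto\delta$. The inertia of the string itself is then also a perturbation of order $\delta$. Hence, at fixed $\ell$, the response $w$ satisfies

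$$\|w''-W''\|=O(\delta). \tag{21}$$

Integrating from the clamp gives $|w'-W'|=O(\delta s^{1/2})$ and $|w-W|=O(\delta s^{3/2})$. The errors in $z$ for the three rows are therefore $O(\delta)$, $O(\delta s^{1/2})$, and $O(\delta s^{3/2})$. Every arm has $s\ge\delta/2$, so the relative errors are $O(\delta^{1/2})$.

For small $\delta$, then, each $z[w]$ has the sign of its force, and the masses

$$m=\frac{f\,\delta}{\omega^2z[w]} \tag{22}$$

are all positive. If we put these masses on the arms, their inertial forces equal the applied forces. Thus $w$ is an exact normal mode of the loaded string. By Eq. (21), its dilution tends to the right side of Eq. (3) as $\delta\to0$.

This proves that the constant is optimal. The construction uses many ideal levers, and we do not offer it as a practical design.

## V. Limit Set by the Frequency

Let $\bar\sigma=\max(\sigma_1+\sigma_2)$, which for a string network is simply the peak stress. Let $\omega_0$ be the fundamental frequency of the bare film with bending neglected:

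$$\omega_0^2=\inf_f\frac{\int|\nabla f|_N^2}{\int\rho hf^2},\qquad |\mathbf v|_N^2\equiv\mathbf v\cdot N\mathbf v, \tag{23}$$

where $f$ vanishes on $\Gamma$. We will show that every mode of frequency $\omega$, with or without added masses, obeys

$$\boxed{\,D\le2+\frac{12\bar\sigma^2}{E\rho d^2\,\max\{4\omega_0^2,\;\omega^2+2\omega_0^2\}}\,} \tag{24}$$

Set $\mu^2=\rho\omega_0^2/\bar\sigma$. In the appendix we construct a vector field $\mathbf A$ such that

$$\int|\nabla f+f\mathbf A|_N^2\le\int|\nabla f|_N^2-\mu^2\int({\rm tr}N)f^2, \tag{25}$$

up to an error that can be made arbitrarily small. Because the film is clamped, we may apply this both to $f=w$ and to $f=g_i$. Define

$$M=\int({\rm tr}N)w^2,\qquad S=\sum_i\int|\nabla g_i|_N^2,\qquad \mathbf G_i=\nabla g_i+g_i\mathbf A .$$

Equation (4) with $\mathbf U=w\mathbf g$ gives $T=-\int w\,N:H$. Hence

$$2T=\int\mathbf g\cdot N(\mathbf g+w\mathbf A)-\int w\sum_i(N\mathbf G_i)_i, \tag{26}$$

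since the terms containing $\mathbf A$ cancel. The Cauchy–Schwarz inequality gives $[\sum_i(N\mathbf G_i)_i]^2\le({\rm tr}N)\sum_i|\mathbf G_i|_N^2$. Equation (25) and $({\rm tr}N)|\mathbf g|^2\ge|\mathbf g|_N^2$ give $\sum_i\int|\mathbf G_i|_N^2\le S-\mu^2T$. Applying Cauchy–Schwarz to both integrals in Eq. (26), we find

$$2T\le\sqrt{T(T-\mu^2M)}+\sqrt{M(S-\mu^2T)}. \tag{27}$$

We may assume $T>0$. With $k^2=T/M$ and $j=\sqrt{k^2-\mu^2}$, Eq. (27) becomes

$$\frac ST\ge\mu^2+(2k-j)^2=4\mu^2+(k-2j)^2=k^2+2\mu^2+2(k-j)^2. \tag{28}$$

It remains to relate $S$ and $k$ to the mode. Equation (7), used for each principal direction, gives $B\ge Ed^2S/(12\bar\sigma)$. Equality of the kinetic and potential energies gives $T+B\ge\omega^2\int\rho hw^2\ge\rho\omega^2M/\bar\sigma$. Thus $k^2\ge(\rho\omega^2/\bar\sigma)(1-1/D)$, and Eq. (28) yields

$$\frac1{D-1}=\frac BT\ge\frac{E\rho d^2}{12\bar\sigma^2}\left(1-\frac1D\right)\max\{4\omega_0^2,\;\omega^2+2\omega_0^2\}. \tag{29}$$

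Since $(D-1)^2/D>D-2$, Eq. (24) follows.

For a single beam with $D\gg1$, Eq. (24) improves on Eq. (1), and it holds equally for branched networks. The fundamental mode of a bare, tension-dominated network has $\omega\simeq\omega_0$. It can therefore reach at most one quarter of Eq. (1), however many generations of branching [10] are used. A mode that reaches a fraction $\eta>1/2$ of Eq. (1) must have $\omega^2\gtrsim2\eta\,\omega_0^2/(1-\eta)$. Thus Eq. (1) can be approached only by modes far above the fundamental.

## VI. Results: Comparison with Si$_3$N$_4$ Resonators

For the square membrane of Ref. [2], Wu and Yu took a side of 255 μm, $d=30$ nm, $\sigma=1.2$ GPa, $E=300$ GPa, and $\nu=0.24$. These values give $\ell=137$ nm and a diagonal $L=361$ μm. Their estimate of 40,000 omits the bending at the clamped edge. When it is included [7], $D\simeq900$.

Perimeter modes [11] are among the most compact soft-clamped modes known. Consider a square of side $l$ with tethers of length $ul$ and equal stress in all segments. The narrow-string formula of Ref. [11] gives

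$$\frac1D=\frac{\ell^2}{l^2}\left[\pi^2+\frac{8\sqrt2}{(1+\nu)u}\right]. \tag{30}$$

The supports span $L=(\sqrt2+2u)l$. At fixed $L$ the best choice is $u\simeq0.39$, for which $D\simeq L^2/(160\,\ell^2)$. Table 1 compares these values.

**Table 1.** Dilution for $L=361$ μm and $\ell=137$ nm.

| Structure | $L^2/(\ell^2D)$ | $D$ |
|---|---|---|
| Unpatterned square membrane [7] | $7.7\times10^3$ | $9\times10^2$ |
| Best square perimeter mode, Eq. (30) | 160 | $4.3\times10^4$ |
| Exact limit, Eq. (3) | $4\pi^2=39.5$ | $1.8\times10^5$ |
| Clampless benchmark, Eq. (2) | $\pi^2=9.87$ | $7.0\times10^5$ |

The clampless benchmark suggests that a better shape could improve on perimeter modes by a factor of 16. The true margin is a factor of 4, and the modes of Section IV use all of it. Any larger gain requires a longer span, a thinner film, a higher stress, or a lower $\phi$.

## VII. Alternative Mechanisms: Stress Acting on the Defects

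Could stress lower $\phi$ itself, as Wu and Yu proposed? We can bound this effect without choosing between barrier heights and couplings, but we need a statistical assumption.

Suppose that a defect with internal structure $c$ feels the local stress $\xi+\tau$. Here $\tau$ is applied and $\xi$ is frozen into the surrounding glass. We regard both as vectors in the six-dimensional space of stresses. We assume that, given $c$, the stress $\xi$ is Gaussian with any mean $\bar\xi(c)$ and a fixed nonsingular covariance $\Sigma$. We also assume that applying $\tau$ does not change the distribution of $c$ and $\xi$.

Let $q(c,\xi+\tau)\ge0$ be the contribution of the defect to the loss, for a given probe strain, frequency, and temperature. The function $q$ is any bounded function, so the barrier, asymmetry, and coupling may depend on stress in any way.

Write $\|\tau\|^2=\tau\cdot\Sigma^{-1}\tau$. Shifting the Gaussian variable, as in the Cameron–Martin formula [17], gives

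$$\phi(\tau)=\langle q(c,\xi+\tau)\rangle=e^{-\|\tau\|^2/2}\left\langle q(c,\xi)\,e^{\tau\cdot\Sigma^{-1}(\xi-\bar\xi)}\right\rangle. \tag{31}$$

Jensen's inequality, with the weight $q/\langle q\rangle$, then yields

$$\phi(\tau)\ge\phi(0)\exp\left(\beta\cdot\tau-\tfrac12\|\tau\|^2\right),\qquad \beta=\nabla_\tau\ln\phi\,\big|_{\tau=0}. \tag{32}$$

Equality is approached when $q$ is concentrated near one value of $\xi-\bar\xi$.

A large reduction therefore requires either a stress larger than the frozen-in fluctuations or a steep slope at small stress. For example, suppose that the 150-fold reduction discussed in Ref. [3] came from the defects, and that $\|\tau\|\le1$ at 1.2 GPa. Then $-\beta\cdot\tau\ge4.5$, so the initial slope would have to be at least 4.5% per 12 MPa.

We can also average Eq. (32) over a slowly varying internal stress that has zero mean and is independent of the defects. A second use of Jensen's inequality shows that such a stress lowers $\phi$ by at most a factor of $\exp(\langle\|\tau\|^2\rangle/2)$.

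We do not know $\Sigma$ for Si$_3$N$_4$, so these are conditional statements. They do not cover changes of composition or bonding. The results of Sections III–V do not depend on them.

## VIII. Summary

We have determined the largest dissipation dilution that tension can produce at a given span, thickness, and peak stress. It is one plus the ratio of that stress to Euler's buckling stress. The result holds in linear theory for all out-of-plane modes of clamped films and string networks.

Dilution was first studied in suspension wires [4]. Wu and Yu weighed it against changes in the defects of a stressed glass [3], and soft clamping later made it a problem of choosing the best shape. Our work bounds the outcome of that search. The clampless value overstates the true limit by a factor of four, and the same factor restricts the fundamental modes of string networks at a given frequency. It remains open how much of the gap between perimeter modes and Eq. (3) can be closed by a simple patterned film.

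## Appendix

Here we construct the field $\mathbf A$ of Eq. (25). Since $N$ may be degenerate, we let $N_\epsilon=N+\epsilon I$ with $\epsilon>0$ and define

$$\mathcal E(f,v)=\int\left[\nabla f\cdot N_\epsilon\nabla v-\mu^2({\rm tr}N)fv\right].$$

We have $\mu^2\,{\rm tr}N\le\omega_0^2\rho h$. By Eq. (23), $\mathcal E(f,f)\ge\epsilon\int|\nabla f|^2$ for all $f$ in $H^1$ that vanish on $\Gamma$. The Lax–Milgram theorem therefore gives a function $u$ in this space with $\mathcal E(u,v)=\mu^2\int({\rm tr}N)v$ for all $v$ in the space.

Taking $v=\max(-u,0)$ gives $-\mathcal E(v,v)\ge0$, so $u\ge0$. Thus $\psi=1+u\ge1$, and $\mathcal E(\psi,v)=0$ for all such $v$.

Set $\mathbf A=-\nabla\psi/\psi$, which is square integrable. For smooth $f$ vanishing near $\Gamma$, the choice $v=f^2/\psi$ gives

$$\int\left(2f\,\mathbf A\cdot N_\epsilon\nabla f+f^2\,\mathbf A\cdot N_\epsilon\mathbf A\right)=-\mu^2\int({\rm tr}N)f^2 .$$

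Adding $\int\nabla f\cdot N_\epsilon\nabla f$ to both sides and using $N\le N_\epsilon$, we obtain Eq. (25) with the extra term $\epsilon\int|\nabla f|^2$ on the right. The field $\mathbf A$ does not appear in Eq. (27), so we may let $\epsilon\to0$ there.
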